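\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Sph{\mathbb{S}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bI{\mathbf{I}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\dint{\textup{d}}
\def\ii{\textup{i}}
\def\SO{\textup{SO}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries The distribution of the typical polygon in\\ great circle and Voronoi tessellations of the sphere}
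\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The joint distribution of the number of sides, the perimeter and the area of the typical cell is determined for the two classical random tessellations of the two-dimensional sphere, those generated by independent great circles and by independent Voronoi nuclei. The number of circles or nuclei is arbitrary, and the circles may have any polynomial directional density. Each probability and each mixed moment is expressed through convergent series indexed by the representations of $\SO(3)$, whose terms are obtained from finite matrices by taking traces and residues. In the isotropic case they come from a single three-term recursion. This gives the laws of the typical and the weighted typical two-dimensional face of a great hypersphere tessellation in any dimension, and solves Sylvester's problem on the two-dimensional half-sphere for any number of points. The law of the planar Poisson--Voronoi cell is obtained as a limit.
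\end{abstract}

\section{Introduction}

How large is a cell of a random tessellation, and how many sides does it have? In the plane this question goes back to Goudsmit \cite{Goudsmit} for random lines and to Gilbert \cite{Gilbert} and earlier authors for Voronoi tessellations. Miles \cite{Miles} studied both models on the sphere and computed moments of low order. Mean values are now known in great generality. Building on \cite{CoverEfron,HugSchneider}, Kabluchko and Th\"ale \cite{KT} introduced typical and weighted typical faces of great hypersphere tessellations with an arbitrary directional distribution. For the isotropic model they computed the expected face numbers and intrinsic volumes, and in \cite{KTVoronoi} they found the expected $f$-vector of the typical spherical Voronoi cell.

Much less is known about the distributions behind these means, even for polygons. The probability of seeing $m$ sides is an integral over the space of convex $m$-gons, whose dimension grows with $m$. The variables of this integral are coupled by two global constraints: the polygon has to close up, and it has to be convex. In this paper we remove both constraints and evaluate the integral as a series.

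A polygon is encoded as a walk in $\SO(3)$ which alternately moves along a side and turns at a vertex. On the sphere, a closed walk bounds a convex polygon precisely if its total length and its total turning are both less than $2\pi$ (Proposition \ref{prop:convex}). Closing up is expressed through the characters of $\SO(3)$, and we prove that the resulting series converges in the ordinary sense (Theorem \ref{thm:characters}). The remaining weights, namely the probability that the polygon is not cut and, for a Voronoi cell, the indicator that it contains its nucleus, are written as boundary integrals. After a Laplace transform in length and turning, the integral over $m$-gons becomes the $m$-th power of a single operator.

The outcome is Theorem \ref{thm:main}. It gives the joint law of side number, perimeter and area for every number of great circles and every polynomial directional density, and it includes the Voronoi cell. For the isotropic and the Voronoi model, every term of the series for a side number probability or a moment lies in $\QQ[\pi,\pi^{-1}]$. Two limitations should be stated. The answers are infinite series rather than finite closed forms, and we prove no rate of convergence. Also, the method relies on the boundary of a cell being a curve, so the distribution problem for faces of dimension three and higher remains open.

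The closest earlier results are those of Calka \cite{CalkaPrecise,CalkaSides}, who expressed the corresponding planar distributions through integrals whose dimension grows with the number of sides. For related integral representations and for many-sided cells see \cite{DrouffeItzykson,Hilhorst,HilhorstCalka}. Triangles on the sphere are treated in \cite{FinchJones,Miles} and quadrilaterals in the plane in \cite{Tanner}. Exact recursions for other random convex polygons are due to Buchta \cite{Buchta} and Marckert \cite{Marckert}. Recent work on spherical and conical models includes the distributional results obtained by Gale duality in \cite{KabluchkoGale} and the papers \cite{GKT,HugThaele}. Describing a polygon by its side lengths and exterior angles is classical in integral geometry. Expressing a closing condition as a character sum goes back to Frobenius and is familiar from Witten's volume formula \cite{Witten}.

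\medskip

Section \ref{sec:prelim} introduces the models and two integral formulas. Section \ref{sec:walk} interprets polygons as random walks and proves the character expansion. The general distribution formula is derived in Section \ref{sec:main}. In Section \ref{sec:explicit} it is specialized to the isotropic and the Voronoi case, and the Euclidean limit is taken.

\section{Great circle tessellations and their cells}\label{sec:prelim}

\subsection{Preliminaries}

\paragraph{Spherical polygons.} Let $\sigma$ be the uniform probability measure on $\Sph^2$ and $\nu$ the Haar probability measure on $\SO(3)$. The standard basis of $\RR^3$ is $e_1,e_2,e_3$, and $o\in\Sph^2$ is a fixed point.

A \textit{polygon} is a set $P=\bigcap_{i=1}^m\{x\in\Sph^2:\langle x,u_i\rangle\geq0\}$ which has interior points and lies in an open hemisphere, where none of the $u_i\in\Sph^2$ is redundant. We call the $u_i$ its \textit{poles}, and write $N(P)=m$, $L(P)$ and $A(P)$ for its number of sides, perimeter and area. The dual polygon
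$$
P^*=\{w\in\Sph^2:\langle w,x\rangle\geq0\text{ for all }x\in P\}
$$
has the poles of $P$ as vertices and the vertices of $P$ as poles. Its side lengths are the exterior angles of $P$. By the Gauss--Bonnet formula,
\begin{equation}\label{eq:GB}
L(P^*)=2\pi-A(P),\qquad A(P^*)=2\pi-L(P).
\end{equation}
We denote by $\cC_m\subset(\Sph^2)^m$ the set of tuples $u=(u_1,\ldots,u_m)$ which list the poles of an $m$-gon $P(u)$ in anticlockwise order.

\paragraph{Great circle tessellations.} Let $h$ be an even probability density with respect to $\sigma$, the \textit{directional density}. For $n\geq3$, the great circles orthogonal to $n$ independent vectors with density $h$ almost surely divide $\Sph^2$ into a family $T_n$ of $n^2-n+2$ polygons. The \textit{typical cell} $Z_n$ is a uniformly chosen member of $T_n$, and $Z_n^o$ is the cell containing $o$. The case $h=1$ is called \textit{isotropic}. There, $Z_n^o$ is the weighted typical cell of \cite{KT}, up to a rotation.

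\paragraph{Voronoi cells.} Let $y_1,\ldots,y_n$ be independent with law $\sigma$. Up to a rotation, the typical cell of the Voronoi tessellation with $n+1$ uniform nuclei is
$$
V_n=\{x\in\Sph^2:\langle x,o\rangle\geq\langle x,y_i\rangle\text{ for all }i\}.
$$
The $i$-th of these hemispheres has pole $u=(o-y_i)/\|o-y_i\|$. Since $\langle o,u\rangle^2=(1-\langle o,y_i\rangle)/2$ is uniform on $[0,1]$, this pole has density $4\max\{\langle o,u\rangle,0\}$. Therefore
\begin{equation}\label{eq:VoronoiAsCell}
V_n\text{ is distributed as }Z_n^o\text{ for the directional density }h(u)=2|\langle o,u\rangle|.
\end{equation}

\subsection{Two integral formulas}

The first formula is a standard consequence of exchangeability.

\begin{lemma}\label{lem:cells}
Let $3\leq m\leq n$ and let $\Psi$ be a bounded measurable function of polygons. Then
$$
\bE\!\!\sum_{P\in T_n,\,N(P)=m}\!\!\Psi(P)=\frac{2^m\,n!}{m\,(n-m)!}\int_{\cC_m}\Psi(P(u))\prod_{i=1}^mh(u_i)\,\Big(2\int_{P(u)^*}h\,\dint\sigma\Big)^{n-m}\sigma^m(\dint u).
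$$
\end{lemma}
\begin{proof}
An $m$-sided cell determines the $m$ circles carrying its sides, a sign for each of their normal vectors, and a cyclic order. There are $\binom nm2^m(m-1)!$ possibilities for these data. All contribute equally, because the normal vectors are independent with the same even law.

A polygon $P$ formed by the selected circles is a cell if and only if the other $n-m$ circles miss its interior. A circle with normal vector $w$ does so if and only if $w\in P^*\cup(-P^*)$.
\end{proof}

The second formula converts integrals over a polygon into integrals along its boundary.

\begin{lemma}\label{lem:Stokes}
Let $P$ be a polygon, and let $y(s)$ parametrize $\partial P$ by arc length. Let $u(s)$ be the pole of the side containing $y(s)$. For $x\notin\partial P$,
$$
4\pi\,\one\{x\in P\}=A(P)+\int_0^{L(P)}\frac{\langle x,u(s)\rangle}{1-\langle x,y(s)\rangle}\,\dint s.
$$
\end{lemma}
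\begin{proof}
Use polar coordinates $(r,\phi)$ centred at $-x$. The form $\eta=(1-\cos r)\,\dint\phi$ is smooth away from $x$, and $\dint\eta$ is the area form. Along the positively oriented boundary we have $\dint\phi=-\langle x,u\rangle\sin^{-2}r\,\dint s$ and $\cos r=-\langle x,y\rangle$. Hence the integral in the statement is $-\int_{\partial P}\eta$.

If $x\notin P$, Stokes' theorem on $P$ gives $\int_{\partial P}\eta=A(P)$. If $x\in P$, Stokes' theorem on the complement gives $\int_{\partial P}\eta=A(P)-4\pi$.
\end{proof}

The kernel in Lemma \ref{lem:Stokes} is $O(\|x-y\|^{-1})$. It is thus integrable in $x$, which justifies the applications of Fubini's theorem below.

\section{Probabilistic interpretation of spherical polygons}\label{sec:walk}

\subsection{Polygons as closed walks in the rotation group}

Put
$$
R(\ell)=\begin{pmatrix}\cos\ell&-\sin\ell&0\\ \sin\ell&\cos\ell&0\\0&0&1\end{pmatrix},\qquad
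S(\theta)=\begin{pmatrix}1&0&0\\0&\cos\theta&-\sin\theta\\0&\sin\theta&\cos\theta\end{pmatrix}.
$$
We read the columns of $g\in\SO(3)$ as a position, a direction of motion, and the pole to the left of the motion. Multiplication from the right by $R(\ell)$ advances by the distance $\ell$, and multiplication by $S(\theta)$ turns left through the angle $\theta$.

Let $(u_i)_{i\in\ZZ}$ be a sequence in $\Sph^2$ in which any three consecutive terms are linearly independent. Let $\theta_i\in(0,\pi)$ be the distance between $u_i$ and $u_{i+1}$, and put $v_i=(u_i\times u_{i+1})/\sin\theta_i$. Let $\ell_i\in(0,2\pi)$ be the angle of the positive rotation about $u_i$ that takes $v_{i-1}$ to $v_i$. The frames $g_i=(v_i,\,u_{i+1}\times v_i,\,u_{i+1})$ then satisfy
\begin{equation}\label{eq:frames}
g_i=g_{i-1}R(\ell_i)S(\theta_i).
\end{equation}
Fix $m\geq3$. For any $(\ell,\theta)\in\RR^m\times\RR^m$ we write
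$$
L=\sum_{i=1}^m\ell_i,\qquad\Theta=\sum_{i=1}^m\theta_i,\qquad H_i=R(\ell_1)S(\theta_1)\cdots R(\ell_i)S(\theta_i),
$$
with $H_0$ the identity and $H=H_m$. A generic tuple $u\in(\Sph^2)^m$, extended periodically, yields data $(\ell,\theta)$ for which $H$ is the identity. Whether it is convex can be read off from $L$ and $\Theta$ alone.

\begin{proposition}\label{prop:convex}
A generic tuple $u\in(\Sph^2)^m$ belongs to $\cC_m$ if and only if $L<2\pi$ and $\Theta<2\pi$. In that case $L(P(u))=L$ and $A(P(u))=2\pi-\Theta$.
\end{proposition}
\begin{proof}
If $u\in\cC_m$, the $\ell_i$ and $\theta_i$ are the side lengths and exterior angles of $P(u)$, and all claims follow from \eqref{eq:GB}.

Conversely, suppose that $L,\Theta<2\pi$. Consider the closed curve $c$ which runs along $u_i^\perp$ from $v_{i-1}$ to $v_i$ over the distance $\ell_i$ and then turns left through $\theta_i$. Being shorter than $2\pi$, it lies in an open hemisphere. Its central projection is a closed planar polygonal line which turns left at each vertex through an angle in $(0,\pi)$. Let $w\geq1$ be its rotation index.

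Take polar coordinates $(r,\phi)$ around the centre of the hemisphere. The frame field obtained by parallel transport along the radii has connection form $(1-\cos r)\,\dint\phi$. All frame fields on a disc are homotopic, so the tangent of $c$ winds $w$ times relative to this one. This gives
$$
2\pi w=\Theta+\int_c(1-\cos r)\,\dint\phi .
$$
Along $c$ we have $|(1-\cos r)\,\dint\phi|\leq\tan(r/2)\,\dint s\leq\dint s$. Hence $2\pi w\leq\Theta+L<4\pi$, and so $w=1$. A closed planar polygonal line with only left turns and rotation index one traverses the boundary of a convex polygon once. Thus $u\in\cC_m$.
\end{proof}

\subsection{Removing the closing condition}

Let $\rho_j$ be the irreducible representation of $\SO(3)$ of dimension $2j+1$, and let $\chi_j=\tr\rho_j$. On a rotation through the angle $\omega\in[0,\pi]$,
$$
\chi_j=\frac{\sin((j+\frac12)\omega)}{\sin(\omega/2)}.
$$
Under $\nu$, the rotation angle has density $\frac2\pi\sin^2(\omega/2)$.

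To prove convergence of a character series we use two facts from real analytic geometry.
\begin{enumerate}
\item[(F1)] Let $q:\RR\times\RR^k\to\RR$ be globally subanalytic, with $q(\omega,\cdot)$ integrable for all $\omega$. Then $\omega\mapsto\int q(\omega,y)\,\dint y$ is a finite sum of finite products of globally subanalytic functions and logarithms of positive globally subanalytic functions \cite{CluckersMiller}. In particular, it is definable in the structure $\RR_{\rm an,exp}$.
\item[(F2)] The structure $\RR_{\rm an,exp}$ is o-minimal \cite{DriesMiller}. Hence a definable function on an interval is continuously differentiable and monotone on each of finitely many open subintervals, which cover all but finitely many points. Its derivative is again definable \cite{Dries}.
\end{enumerate}

\begin{theorem}\label{thm:characters}
Let $m\geq3$, let $G$ be real analytic on $\RR^{2m}$, and let $\alpha,\beta\in[0,2\pi]$. Put $F=G\cdot\one\{L<\alpha,\Theta<\beta\}$. Then
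\begin{equation}\label{eq:characters}
\int_{\cC_m}F(\ell,\theta)\,\sigma^m(\dint u)=\frac1{(4\pi)^m}\sum_{j=0}^\infty(2j+1)\int_{(0,\infty)^{2m}}F(\ell,\theta)\,\chi_j(H)\prod_{i=1}^m\sin\theta_i\;\dint\ell\,\dint\theta,
\end{equation}
and the series converges.
\end{theorem}
\begin{proof}
\textit{Step 1: folding.} Let $c_j$ be the $j$-th integral on the right, divided by $(4\pi)^m$. Where $F\neq0$, all variables are less than $2\pi$ and at most one $\theta_i$ exceeds $\pi$.

Let $\tau_i$ be the map which replaces $\theta_i$ by $2\pi-\theta_i$ and adds $\pi$, modulo $2\pi$, to both $\ell_i$ and $\ell_{i+1}$. Indices are read modulo $m$. This map preserves Lebesgue measure and changes the sign of $\sin\theta_i$. It also preserves the conjugacy class of $H$, because $R(\pi)S(\theta)R(\pi)=S(-\theta)$. Consequently
\begin{equation}\label{eq:cj}
c_j=\bE\big[F^*(\ell,\theta)\chi_j(H)\big],\qquad F^*=F-\sum_{i=1}^mF\circ\tau_i,
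\end{equation}
where the $\ell_i$ are uniform on $(0,2\pi)$, the $\theta_i$ have density $\frac12\sin\theta$ on $(0,\pi)$, and all are independent.

The function $F^*$ is bounded. It is continuous outside finitely many hyperplanes of the forms
\begin{equation}\label{eq:walls}
\ell_i=\text{const},\qquad L=\text{const},\qquad\pm\theta_1\pm\cdots\pm\theta_m=\text{const}.
\end{equation}

\smallskip
\textit{Step 2: polygons with monodromy.} Let $u_1,\ldots,u_m$ be independent with law $\sigma$. For $\gamma\in\SO(3)$ extend them by $u_{i+m}=\gamma u_i$, $i\in\ZZ$. The associated sequences $(\ell_i)$ and $(\theta_i)$ are $m$-periodic, and \eqref{eq:frames} gives $H=g_0^{-1}\gamma g_0$. Define
$$
\Phi(\gamma)=\bE F^*(\ell,\theta).
$$
By the rotation invariance of $\sigma$, this is a class function. We write it as $\Phi(\omega)$, where $\omega$ is the rotation angle of $\gamma$.

If $F\circ\tau_i\neq0$, then $\theta_i>\sum_{k\neq i}\theta_k$. For $\omega=0$ this contradicts the triangle inequality. Proposition \ref{prop:convex} therefore shows that $\Phi(0)$ is the left side of \eqref{eq:characters}.

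Now let $\gamma$ have law $\nu$, independently of $u_1,\ldots,u_m$. Then $u_1,\ldots,u_{m+1}$ are independent and uniform. Given these points, $v_{m+1}=\gamma v_1$ is uniform on the circle $u_{m+1}^\perp$. Writing $u_{i+1}$ in polar coordinates around $u_i$, we see that $\theta_1,\ldots,\theta_m$ and $\ell_2,\ldots,\ell_{m+1}=\ell_1$ have the joint law used in \eqref{eq:cj}. Thus, with $\psi(\omega)=\Phi(\omega)\sin(\omega/2)$,
\begin{equation}\label{eq:Fourier}
c_j=\int\Phi\,\chi_j\,\dint\nu=\frac2\pi\int_0^\pi\psi(\omega)\sin\big((j+\tfrac12)\omega\big)\,\dint\omega .
\end{equation}

\smallskip
\textit{Step 3: continuity of $\Phi$.} Fix $\gamma$. Since $m\geq3$, any three consecutive $u_i$ are independent and uniform. So almost surely $(\ell,\theta)$ depends continuously on the monodromy at the point $\gamma$, and each $\ell_i$ is uniformly distributed. By dominated convergence it suffices to show that the other hyperplanes in \eqref{eq:walls} have probability zero.

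Condition on all $u_i$ with $i\not\equiv2\pmod m$, and vary $u_2$. Only $\theta_1,\theta_2,\ell_1,\ell_2,\ell_3$ change. On either open hemisphere bounded by the great circle through $u_1$ and $u_3$, the functions $\theta_1\pm\theta_2$ are analytic and not constant.

Modulo $2\pi$, the sum $\ell_1+\ell_2+\ell_3$ differs by a constant from the same sum formed for the periodic triple $(u_1,u_2,u_3)$. The latter is, modulo $2\pi$, plus or minus the area of the triangle with these vertices. This area is also analytic and not constant on either hemisphere. All level sets in question are therefore null sets, and $\Phi$ is continuous.

\smallskip
\textit{Step 4: convergence.} Take $\gamma=R(\omega)$ and write the $u_i$ in spherical coordinates. The integrand defining $\Phi(\omega)$ is bounded. It is built from analytic functions on compact boxes by algebraic operations, composition, inversion and case distinctions, so it is globally subanalytic.

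By (F1), (F2) and Step 3, the function $\psi$ is continuous, piecewise monotone and piecewise continuously differentiable. In particular, it is absolutely continuous. Moreover, $\psi'$ is monotone on some interval $(0,\varepsilon)$. Hence $\psi'(0+)$ exists and equals $\lim_{\omega\downarrow0}\psi(\omega)/\omega=\Phi(0)/2$.

We integrate \eqref{eq:Fourier} by parts. The boundary terms vanish, and we obtain
$$
\sum_{j=0}^{J-1}(2j+1)c_j=\frac4\pi\int_0^\pi\psi'(\omega)\sum_{j=0}^{J-1}\cos\big((j+\tfrac12)\omega\big)\,\dint\omega=\frac2\pi\int_0^\pi\psi'(\omega)\frac{\sin J\omega}{\sin(\omega/2)}\,\dint\omega .
$$
The function $\psi'$ is integrable, and it has bounded variation near $0$. By the Dirichlet--Jordan test the last expression converges to $2\psi'(0+)=\Phi(0)$ as $J\to\infty$.
\end{proof}

\section{Cell distributions for polynomial directional densities}\label{sec:main}

Let $f$ be a real polynomial on $\Sph^2$. We associate with it a number and two polynomial functions on $\SO(3)$:
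$$
\bar f=\int f\,\dint\sigma,\qquad f_0(g)=f(ge_3),\qquad f_1(g)=\int\frac{w_1}{1-w_3}\,f(gw)\,\sigma(\dint w).
$$
We also need the integrable function
$$
K(g)=\frac{\langle o,ge_3\rangle}{1-\langle o,ge_1\rangle}.
$$

For $j\geq0$, consider polynomial functions $M$ on $\SO(3)$ whose values are $(2j+1)\times(2j+1)$ matrices. Let $\bI$ be the function constantly equal to the identity matrix. The group acts on these functions by $(\gamma\cdot M)(g)=\rho_j(\gamma)M(g\gamma)$. Let $\bX$ and $\bY$ be the generators of the actions of $R(\cdot)$ and $S(\cdot)$. They do not increase the degree, and their eigenvalues lie in $\ii\ZZ$. Define
\begin{equation}\label{eq:T}
\cR=(a+\lambda\bar f-\bX)^{-1},\qquad \cT=f_0\,\cR\,\big(1+(b-\lambda f_1-\bY)^2\big)^{-1},
\end{equation}
where $f_0$ and $f_1$ act by multiplication. Here $\lambda$ is a formal variable, and the inverses are expanded in its powers. Writing $[\lambda^k]$ for the coefficient of $\lambda^k$, we put
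\begin{align}
r^{n,m}_j(a,b)&=[\lambda^{n-m}]\;e^{2\pi\lambda\bar f}\int\tr\,(\cT^m\bI)(g)\,\nu(\dint g),\label{eq:r}\\
s^{n,m}_j(a,b)&=[\lambda^{n-m}]\;e^{2\pi\lambda\bar f}\int K(g)\,\tr\,(\cT^m\cR\,\bI)(g)\,\nu(\dint g).\label{eq:s}
\end{align}
Only polynomials of degree at most $n\deg f$ occur, so these are computations with finite matrices.

The results are rational functions of $a$ and $b$ with finite partial fraction expansions
$$
r(a,b)=\sum_{\mu,\mu'\in\ZZ}\ \sum_{k,k'\geq0}\frac{c_{\mu\mu'kk'}}{(a-\ii\mu)^{k+1}(b-\ii\mu')^{k'+1}}.
$$
For such an $r$ and a function $\varphi=\varphi(L,A)$ we write
\begin{equation}\label{eq:pairing}
\langle\varphi,r\rangle=\sum c_{\mu\mu'kk'}\int_0^{2\pi}\!\!\int_0^{2\pi}\varphi(L,2\pi-\Theta)\,\frac{L^k\Theta^{k'}}{k!\,k'!}\,e^{\ii\mu L+\ii\mu'\Theta}\,\dint L\,\dint\Theta .
\end{equation}
In other words, $\varphi$ is integrated against the inverse Laplace transform of $r$.

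A \textit{test function} is a polynomial in $L$ and $A$, multiplied by $\one\{L<\alpha,A>\beta\}$ for some $\alpha,\beta\in[0,2\pi]$. For test functions the integrals in \eqref{eq:pairing} are elementary. We abbreviate $\varphi(L(P),A(P))$ by $\varphi(P)$. Since test functions determine a distribution, the next theorem gives the joint law of $(N,L,A)$.

\begin{theorem}\label{thm:main}
Let $3\leq m\leq n$, let $\varphi$ be a test function, and consider the tessellation by $n$ great circles with directional density $h$.
\begin{enumerate}
\item[\rm(i)] If $h$ is a polynomial $f$, then
$$
\bE\big[\varphi(Z_n)\one\{N(Z_n)=m\}\big]=\frac{n!}{(2\pi)^n\,(n^2-n+2)\,m}\sum_{j=0}^\infty(2j+1)\,\langle\varphi,r_j^{n,m}\rangle .
$$
\item[\rm(ii)] If $h$ agrees with a polynomial $f$ on the hemisphere $\{u:\langle o,u\rangle>0\}$, then
$$
\bE\big[\varphi(Z_n^o)\one\{N(Z_n^o)=m\}\big]=\frac{n!}{2(2\pi)^{n+1}}\sum_{j=0}^\infty(2j+1)\Big(\frac1m\langle A\varphi,r_j^{n,m}\rangle+\langle\varphi,s_j^{n,m}\rangle\Big).
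$$
\end{enumerate}
Both series converge.
\end{theorem}
\begin{proof}
Let $u\in\cC_m$ and $P=P(u)$. The $i$-th side of $P^*$ consists of the points $g_{i-1}R(\ell_i)S(t)e_3$ with $0\leq t\leq\theta_i$. Its pole is $g_{i-1}R(\ell_i)S(t)e_1$. We apply Lemma \ref{lem:Stokes} to $P^*$ and integrate against $f\,\dint\sigma$. In view of \eqref{eq:GB}, this gives
$$
2\int_{P^*}f\,\dint\sigma=\frac1{2\pi}\bigg(\bar f\,(2\pi-L)+\sum_{i=1}^m\int_0^{\theta_i}f_1\big(g_{i-1}R(\ell_i)S(t)\big)\,\dint t\bigg).
$$
For $g\in\SO(3)$ and arbitrary $(\ell,\theta)\in\RR^{2m}$ define
$$
\Pi(g;\ell,\theta)=\prod_{i=1}^mf_0(gH_{i-1})\exp\bigg(-\lambda\bar f\ell_i+\lambda\int_0^{\theta_i}f_1\big(gH_{i-1}R(\ell_i)S(t)\big)\,\dint t\bigg).
$$
Each coefficient of $\Pi$ with respect to $\lambda$ is a polynomial in $g$ whose coefficients are entire in $(\ell,\theta)$. Since $g_i=g_0H_i$, we have on $\cC_m$
\begin{equation}\label{eq:weight}
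\prod_{i=1}^mf(u_i)\,\Big(2\int_{P^*}f\,\dint\sigma\Big)^{n-m}=\frac{(n-m)!}{(2\pi)^{n-m}}\,[\lambda^{n-m}]\,e^{2\pi\lambda\bar f}\,\Pi(g_0;\ell,\theta).
\end{equation}

Next we write $\Pi$ as a product of operators. Differentiation in $\theta$ shows that
$$
\big(e^{\theta(\bY+\lambda f_1)}M\big)(g)=\exp\Big(\lambda\int_0^\theta f_1(gS(t))\,\dint t\Big)\,\rho_j(S(\theta))\,M(gS(\theta)).
$$
Put $\cE(\ell_i,\theta_i)=f_0\,e^{\ell_i(\bX-\lambda\bar f)}e^{\theta_i(\bY+\lambda f_1)}$. By induction on $m$,
\begin{equation}\label{eq:product}
\big(\cE(\ell_1,\theta_1)\cdots\cE(\ell_m,\theta_m)M\big)(g)=\Pi(g;\ell,\theta)\,\rho_j(H)\,M(gH).
\end{equation}
For $a,b>0$ we also have, coefficientwise in $\lambda$,
\begin{equation}\label{eq:Laplace}
\int_0^\infty e^{-as}e^{s(\bX-\lambda\bar f)}\,\dint s=\cR,\qquad\int_0^\infty\!\!\int_0^\infty e^{-as-bt}\,\cE(s,t)\sin t\;\dint s\,\dint t=\cT .
\end{equation}

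\smallskip
\textit{Proof of (i).} Under $\sigma^m$, the frame $g_0$ has law $\nu$ and is independent of $(\ell,\theta)$, by rotation invariance. We use Lemma \ref{lem:cells} with $\Psi=\varphi/(n^2-n+2)$ and insert \eqref{eq:weight}. The expectation in (i) becomes
$$
\frac{2^m\,n!}{m\,(2\pi)^{n-m}(n^2-n+2)}\int_{\cC_m}\varphi(L,2\pi-\Theta)\,G_1(\ell,\theta)\,\sigma^m(\dint u),
$$
where
$$
G_1(\ell,\theta)=[\lambda^{n-m}]\,e^{2\pi\lambda\bar f}\int\Pi(g;\ell,\theta)\,\nu(\dint g)
$$
is entire. So Theorem \ref{thm:characters} applies.

Consider the image of the signed measure $G_1\,\chi_j(H)\prod_i\sin\theta_i\,\dint\ell\,\dint\theta$ on $(0,\infty)^{2m}$ under $(\ell,\theta)\mapsto(L,\Theta)$. By \eqref{eq:product} with $M=\bI$ and \eqref{eq:Laplace}, its Laplace transform is $r_j^{n,m}$. By uniqueness of Laplace transforms, the $j$-th integral in \eqref{eq:characters} equals $\langle\varphi,r_j^{n,m}\rangle$. Since $2^m(2\pi)^{m-n}(4\pi)^{-m}=(2\pi)^{-n}$, this proves (i).

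\smallskip
\textit{Proof of (ii).} Now take $\Psi(P)=\varphi(P)\one\{o\in P\}$ in Lemma \ref{lem:cells}. If $o$ is an interior point of $P$, then $P^*$ lies in the hemisphere on which $h=f$. We may therefore replace $h$ by $f$ and use \eqref{eq:weight} again. By Lemma \ref{lem:Stokes}, for almost all $u\in\cC_m$,
$$
4\pi\,\one\{o\in P\}=A(P)+\sum_{i=1}^m\int_0^{\ell_i}K(g_{i-1}R(s))\,\dint s .
$$
The set $\cC_m$, the measure $\sigma^m$, the function $\varphi(P)$ and the left side of \eqref{eq:weight} are invariant under cyclic shifts of $u$. So the $m$ boundary terms contribute equally, and the expectation in (ii) equals
$$
\frac{2^m\,n!}{4\pi\,(2\pi)^{n-m}}\int_{\cC_m}\varphi(L,2\pi-\Theta)\Big(\frac{2\pi-\Theta}m\,G_1+G_2\Big)\,\sigma^m(\dint u),
$$
where, by the invariance of $\nu$,
$$
G_2(\ell,\theta)=[\lambda^{n-m}]\,e^{2\pi\lambda\bar f}\int_0^{\ell_1}\!\!\int K(g)\,\Pi(gR(-s);\ell,\theta)\,\nu(\dint g)\,\dint s .
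$$
This function is also entire, and we apply Theorem \ref{thm:characters}. As before, the term with $G_1$ yields $\frac1m\langle A\varphi,r_j^{n,m}\rangle$.

For the term with $G_2$, let $\ell'=(\ell_1-s,\ell_2,\ldots,\ell_m)$, and let $H'$ be the product formed with $(\ell',\theta)$. Then
$$
\Pi(gR(-s);\ell,\theta)=e^{-\lambda\bar fs}\,\Pi(g;\ell',\theta),\qquad\chi_j(H)=\tr\big(\rho_j(H')\rho_j(R(s))\big).
$$
Formula \eqref{eq:product} with $M=e^{s(\bX-\lambda\bar f)}\bI$ thus gives
$$
\Pi(gR(-s);\ell,\theta)\,\chi_j(H)=\tr\big(\cE(\ell'_1,\theta_1)\cdots\cE(\ell'_m,\theta_m)\,e^{s(\bX-\lambda\bar f)}\bI\big)(g).
$$
The variables $s,\ell_1',\ldots,\ell_m'$ range independently over $(0,\infty)$, and their sum is $L$. By \eqref{eq:Laplace}, the relevant Laplace transform is now $s_j^{n,m}$. This proves (ii).
\end{proof}

\section{Explicit results in the isotropic and the Voronoi case}\label{sec:explicit}

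\subsection{Two-dimensional faces of isotropic great hypersphere tessellations}

In the isotropic case the operators reduce to tridiagonal matrices, and one determinant covers all values of $n$ and $m$. Put $q_\mu=1+(b-\ii\mu)^2$. For $j\geq0$, define $D_j(a,b,z)=\Delta_j$ through $\Delta_{-j-2}=0$, $\Delta_{-j-1}=1$ and
\begin{equation}\label{eq:recursion}
\Delta_\mu=(aq_\mu-z)\,\Delta_{\mu-1}+\tfrac14(j+\mu)(j-\mu+1)\,q_\mu q_{\mu-1}\,\Delta_{\mu-2},\qquad-j\leq\mu\leq j.
\end{equation}
The first two of these polynomials are
\begin{align*}
D_0&=a(b^2+1)-z,\\
D_1&=\big(a(b^2+1)-z\big)\big(a^2b^2(b^2+4)-2ab^2z+z^2\big)+b^2(b^2+1)\big(a(b^2+4)-z\big).
\end{align*}
We set
$$
t_{j,m}(a,b)=-[z^m]\log\frac{D_j(a,b,z)}{D_j(a,b,0)}.
$$

\begin{theorem}\label{thm:isotropic}
Let $d\geq2$ and $3\leq m\leq n$, and consider the isotropic tessellation of $\Sph^d$ by $n+d-2$ great hyperspheres. Let $Z$ and $W$ be its typical and its weighted typical two-dimensional face in the sense of \cite{KT}. For every test function $\varphi$,
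\begin{align*}
\bE\big[\varphi(Z)\one\{N(Z)=m\}\big]&=\frac{n!}{(n-m)!\,(2\pi)^n(n^2-n+2)}\sum_{j=0}^\infty(2j+1)\big\langle(2\pi-L)^{n-m}\varphi,\,t_{j,m}\big\rangle,\\
\bE\big[\varphi(W)\one\{N(W)=m\}\big]&=\frac{n!}{2\,(n-m)!\,(2\pi)^{n+1}}\sum_{j=0}^\infty(2j+1)\big\langle A(2\pi-L)^{n-m}\varphi,\,t_{j,m}\big\rangle .
\end{align*}
\end{theorem}
\begin{proof}
By \cite[Corollaries 3.2 and 3.4]{KT}, rotation invariant functionals of $Z$ and $W$ have the same laws as those of the typical and the weighted typical cell generated by $n$ isotropic great circles on $\Sph^2$. We may therefore apply Theorem \ref{thm:main} with $f=1$.

Here $\bar f=f_0=1$ and $f_1=0$, so only constant matrix functions occur. Since $\int K\,\dint\nu=0$, we get $s_j^{n,m}=0$. On constants, $\bX$ and $\bY$ act as the generators $X_j$ and $Y_j$ of $\rho_j(R(\cdot))$ and $\rho_j(S(\cdot))$.

In the standard weight basis for $Y_j$ we have $Y_j={\rm diag}(\ii\mu)_{|\mu|\leq j}$. The matrix $X_j$ is tridiagonal with zero diagonal, and the product of its entries in positions $(\mu-1,\mu)$ and $(\mu,\mu-1)$ is $-\frac14(j+\mu)(j-\mu+1)$. With $Q={\rm diag}(q_\mu)$, the recursion \eqref{eq:recursion} therefore computes $D_j=\det(Q(a-X_j)-z)$. It follows that
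$$
t_{j,m}=\frac1m\tr\big((a-X_j)^{-1}Q^{-1}\big)^m,\qquad r_j^{n,m}(a,b)=m\,[\lambda^{n-m}]\,e^{2\pi\lambda}\,t_{j,m}(a+\lambda,b).
$$
Shifting $a$ by $\lambda$ multiplies the inverse Laplace transform by $e^{-\lambda L}$. Both formulas now follow from $[\lambda^{n-m}]\,e^{\lambda(2\pi-L)}=(2\pi-L)^{n-m}/(n-m)!$.
\end{proof}

Duality transfers this result to the random polygons on a half-sphere studied in \cite{BHRS}. The case $m=n$ of the next corollary is Sylvester's problem for $n$ points.

\begin{corollary}\label{cor:Sylvester}
For $3\leq m\leq n$, the spherical convex hull of $n$ independent uniform points on a hemisphere of $\Sph^2$ has exactly $m$ vertices with probability
$$
\frac{n!}{2\,(n-m)!\,(2\pi)^{n+1}}\sum_{j=0}^\infty(2j+1)\big\langle A(2\pi-L)^{n-m},\,t_{j,m}\big\rangle .
$$
\end{corollary}
\begin{proof}
If the hemisphere is centred at $o$, the hull is distributed as $(Z_n^o)^*$ for $h=1$. Take $\varphi=1$ in the second formula of Theorem \ref{thm:isotropic}.
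\end{proof}

\subsection{The typical Voronoi cell}

For the Voronoi cell it suffices to work with matrix-valued polynomials in $x\in\Sph^2$. With $X_j$ and $Y_j$ as above, acting by left multiplication, put
$$
\bX=X_j+x_2\partial_1-x_1\partial_2,\qquad\bY=Y_j+x_3\partial_2-x_2\partial_3,
$$
and
$$
\cT=2x_3\,(a-\bX)^{-1}\big(1+(b-\lambda x_1-\bY)^2\big)^{-1}.
$$

\begin{theorem}\label{thm:Voronoi}
Let $3\leq m\leq n$. For every test function $\varphi$, the typical cell $V_n$ of the Voronoi tessellation of $\Sph^2$ with $n+1$ independent uniform nuclei satisfies
\begin{equation}\label{eq:Voronoi}
\bE\big[\varphi(V_n)\one\{N(V_n)=m\}\big]=\frac{n!}{2(2\pi)^{n+1}}\sum_{j=0}^\infty(2j+1)\Big(\frac1m\langle A\varphi,r_j^{n,m}\rangle+\langle\varphi,s_j^{n,m}\rangle\Big),
\end{equation}
where
$$
r_j^{n,m}=[\lambda^{n-m}]\int\tr(\cT^m\bI)\,\dint\sigma,\qquad s_j^{n,m}=[\lambda^{n-m}]\int\frac{x_3}{1-x_1}\,\tr\big(\cT^m(a-\bX)^{-1}\bI\big)\,\dint\sigma .
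$$
\end{theorem}
\begin{proof}
By \eqref{eq:VoronoiAsCell}, Theorem \ref{thm:main}(ii) applies with $f(u)=2\langle o,u\rangle$. Put $x=g^{-1}o$, which has law $\sigma$ under $\nu$. Then $\bar f=0$, $f_0=2x_3$ and $K=x_3/(1-x_1)$. Furthermore,
$$
f_1=2\int\frac{w_1\langle x,w\rangle}{1-w_3}\,\sigma(\dint w)=x_1\int\frac{1-w_3^2}{1-w_3}\,\sigma(\dint w)=x_1.
$$
Replacing $g$ by $g\gamma$ replaces $x$ by $\gamma^{-1}x$. So all functions in \eqref{eq:r} and \eqref{eq:s} depend on $g$ only through $x$, and the generators $\bX$ and $\bY$ take the stated form.
\end{proof}

\begin{remark}
The Voronoi tessellation is dual to the boundary of the convex hull of its nuclei. For $\varphi=1$, formula \eqref{eq:Voronoi} is therefore also the law of the degree of a given vertex of the polytope spanned by $n+1$ uniform points on $\Sph^2$.
\end{remark}

The terms of all these series have a simple arithmetic form.

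\begin{corollary}\label{cor:arithmetic}
Let $\varphi$ be a polynomial with rational coefficients. Then every term of the series in Theorems \ref{thm:isotropic} and \ref{thm:Voronoi}, including the prefactor, lies in $\QQ[\pi,\pi^{-1}]$.
\end{corollary}
\begin{proof}
Realize $\rho_j$ on the harmonic polynomials of degree $j$, using a basis with rational coefficients. Then $X_j$ and $Y_j$ are rational matrices.

The $\sigma$-integral of a monomial is rational. The same holds after multiplication by $x_3/(1-x_1)$. Indeed, averaging over the rotations about $e_1$ leaves a rational multiple of $x_1^k(1-x_1^2)^l/(1-x_1)$ with an integer $l\geq1$, and this is a polynomial.

Hence $t_{j,m}$ and the two rational functions in Theorem \ref{thm:Voronoi} belong to $\QQ(a,b)$. Their partial fraction coefficients lie in $\QQ(\ii)$. As $\mu$ and $\mu'$ are integers, the integrals in \eqref{eq:pairing} lie in $\QQ(\ii)[\pi]$. Finally, each term is real.
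\end{proof}

\subsection{The Poisson--Voronoi cell as the limit for $n\to\infty$}

Let $V$ be the typical cell of the planar Poisson--Voronoi tessellation of intensity one. Its law is recovered from Theorem \ref{thm:Voronoi} by rescaling.

\begin{corollary}\label{cor:planar}
For $m\geq3$, the probability $\bP(N(V)=m)$ is the limit of the right side of \eqref{eq:Voronoi} with $\varphi=1$, as $n\to\infty$. Moreover, let $\alpha$ and $\beta$ be continuity points of the distribution functions of $L(V)$ and $A(V)$, respectively. Then
$$
\bP\big(N(V)=m,\ L(V)<\alpha,\ A(V)>\beta\big)
$$
is the corresponding limit with $\varphi=\one\{L<\alpha\sqrt{4\pi/n},\ A>4\pi\beta/n\}$.
\end{corollary}
\begin{proof}
Project centrally onto the tangent plane at $o$. The bisector of $o$ and a nucleus at distance $r$ becomes a line at distance $\tan(r/2)$ from the origin. This is the Euclidean bisector of the origin and the stereographic image of the nucleus, which lies at distance $2\tan(r/2)$. So the projected cell is the Euclidean Voronoi cell of the origin with respect to $n$ independent points with density $(4\pi)^{-1}(1+\|y\|^2/4)^{-2}$.

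After dilation by $\sqrt{n/(4\pi)}$, these points converge to a Poisson process of intensity one, in total variation on every disc. The cell of the origin is determined by the points in a disc of radius $2t$ as soon as it lies in the disc of radius $t$, and $V$ is almost surely bounded. The metric distortion of the projection tends to zero near $o$. Hence
$$
\Big(N(V_n),\ \sqrt{\tfrac n{4\pi}}\,L(V_n),\ \tfrac n{4\pi}\,A(V_n)\Big)\longrightarrow\big(N(V),L(V),A(V)\big)
$$
in distribution, and both claims follow.
\end{proof}

\begin{thebibliography}{30}\small

\bibitem{BHRS}
B\'ar\'any, I., Hug, D., Reitzner, M. and Schneider, R.: Random points in halfspheres. Random Structures Algorithms \textbf{50}, 3--22 (2017).

\bibitem{Buchta}
Buchta, C.: The exact distribution of the number of vertices of a random convex chain. Mathematika \textbf{53}, 247--254 (2006).

\bibitem{CalkaPrecise}
Calka, P.: Precise formulae for the distributions of the principal geometric characteristics of the typical cells of a two-dimensional Poisson--Voronoi tessellation and a Poisson line process. Adv. in Appl. Probab. \textbf{35}, 551--562 (2003).

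\bibitem{CalkaSides}
Calka, P.: An explicit expression for the distribution of the number of sides of the typical Poisson--Voronoi cell. Adv. in Appl. Probab. \textbf{35}, 863--870 (2003).

\bibitem{CluckersMiller}
Cluckers, R. and Miller, D.J.: Stability under integration of sums of products of real globally subanalytic functions and their logarithms. Duke Math. J. \textbf{156}, 311--348 (2011).

\bibitem{CoverEfron}
Cover, T.M. and Efron, B.: Geometrical probability and random points on a hypersphere. Ann. Math. Stat. \textbf{38}, 213--220 (1967).

\bibitem{Dries}
van den Dries, L.: {\em Tame Topology and O-minimal Structures}. Cambridge University Press (1998).

\bibitem{DriesMiller}
van den Dries, L. and Miller, C.: On the real exponential field with restricted analytic functions. Israel J. Math. \textbf{85}, 19--56 (1994).

\bibitem{DrouffeItzykson}
Drouffe, J.M. and Itzykson, C.: Random geometry and the statistics of two-dimensional cells. Nuclear Phys. B \textbf{235}, 45--53 (1984).

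\bibitem{FinchJones}
Finch, S.R. and Jones, A.J.: Random spherical triangles. arXiv: 1009.5329.

\bibitem{Gilbert}
Gilbert, E.N.: Random subdivisions of space into crystals. Ann. Math. Stat. \textbf{33}, 958--972 (1962).

\bibitem{Goudsmit}
Goudsmit, S.: Random distribution of lines in a plane. Rev. Modern Phys. \textbf{17}, 321--322 (1945).

\bibitem{GKT}
Gusakova, A., Kabluchko, Z. and Th\"ale, C.: Poisson hyperplanes in constant curvature spaces. arXiv: 2611.37145.

\bibitem{Hilhorst}
Hilhorst, H.J.: Asymptotic statistics of the $n$-sided planar Poisson--Voronoi cell: I. Exact results. J. Stat. Mech., P09005 (2005).

\bibitem{HilhorstCalka}
Hilhorst, H.J. and Calka, P.: Random line tessellations of the plane: statistical properties of many-sided cells. J. Stat. Phys. \textbf{132}, 627--647 (2008).

\bibitem{HugSchneider}
Hug, D. and Schneider, R.: Random conical tessellations. Discrete Comput. Geom. \textbf{56}, 395--426 (2016).

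\bibitem{HugThaele}
Hug, D. and Th\"ale, C.: Lengths and incidences in Poisson hypersphere and spherical splitting tessellations. arXiv: 2609.07725.

\bibitem{KabluchkoGale}
Kabluchko, Z.: Random polyhedral cones I: Distributional results via Gale duality. arXiv: 2602.08581.

\bibitem{KT}
Kabluchko, Z. and Th\"ale, C.: Faces in random great hypersphere tessellations. arXiv: 2005.01055.

\bibitem{KTVoronoi}
Kabluchko, Z. and Th\"ale, C.: The typical cell of a Voronoi tessellation on the sphere. arXiv: 1911.07221.

\bibitem{Marckert}
Marckert, J.-F.: The probability that $n$ random points in a disk are in convex position. Braz. J. Probab. Stat. \textbf{31}, 320--337 (2017).

\bibitem{Miles}
Miles, R.E.: Random points, sets and tessellations on the surface of a sphere. Sankhy\=a Ser. A \textbf{33}, 145--174 (1971).

\bibitem{Tanner}
Tanner, J.C.: The proportion of quadrilaterals formed by random lines in a plane. J. Appl. Probab. \textbf{20}, 400--404 (1983).

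\bibitem{Witten}
Witten, E.: On quantum gauge theories in two dimensions. Comm. Math. Phys. \textbf{141}, 153--209 (1991).

\end{thebibliography}
\end{document}
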